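\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lp}{\mathcal{L}_\varphi}

\begin{document}

\title{\textbf{A short proof of the stability of separable solutions for a nonlinear boundary diffusion problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jin, Xiong and Yang determined the asymptotic behavior of the positive solutions of a nonlinear boundary diffusion equation with subcritical exponent. We give a short proof of their theorem, in which the pointwise estimates all come from Hopf's lemma in a ball. We also show that one constant in the theorem has to depend on the solution.
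\end{abstract}

\tableofcontents

\section{Introduction}

Let $\om$ be a bounded smooth domain in $\R^n$, $n\ge2$, with outer unit normal $\nu$, and let $a\in C^\infty(\pa\om)$. This paper concerns the positive solutions of
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
\Delta u&=0 &&\mbox{in }\om\times(0,T),\\
\pa_tu^p&=-\pa_\nu u-au &&\mbox{on }\pa\om\times(0,T),\\
u(\cdot,0)&=u_0 &&\mbox{on }\pa\om,
\end{aligned}
\right.
\end{equation}
where $u_0\in C^\infty(\pa\om)$ is positive and
\begin{equation}\label{eq:p}
p>0,\qquad p\ne1,\qquad (n-2)p<n.
\end{equation}
Such problems occur in boundary heat control (Athanasopoulos--Caffarelli \cite{AC}) and, when $p=\frac n{n-2}$, in conformal geometry (Brendle \cite{Br}). We identify a function on $\pa\om$ with its harmonic extension, write $\B=\pa_\nu$ for the Dirichlet to Neumann map, and put $A=\B+a$. The equation then reads $\pa_tu^p=-Au$. Let $\lambda_1$ be the lowest eigenvalue of $A$ in $L^2(\pa\om)$.

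We call a constant \emph{uniform} if it depends only on $n,p,a,\om,\max u_0$ and $\min u_0$. We write $f\asymp g$ if $f/g$ lies between two positive uniform constants. The two theorems below are due to Jin--Xiong--Yang \cite{JXY}.

\begin{thm}\label{thm:bounds}
Assume \eqref{eq:p}. Then \eqref{eq:main} has a unique positive smooth solution on a maximal time interval $[0,T^*)$, and on $\overline\om\times[0,T^*)$ the following hold:
\begin{itemize}
\item[(i)] if $\lambda_1(p-1)<0$, then $T^*=\infty$ and $u\asymp(1+t)^{\frac1{p-1}}$;
\item[(ii)] if $\lambda_1=0$, then $T^*=\infty$ and $u\asymp1$;
\item[(iii)] if $\lambda_1(p-1)>0$, then $T^*<\infty$ and $u\asymp(T^*-t)^{\frac1{p-1}}$.
\end{itemize}
\end{thm}

Let $w(x,\tau)$ be $u(x,t)$ divided by the function on the right of $\asymp$, where in the three cases $t=e^\tau-1$, $t=\tau$ and $t=T^*(1-e^{-\tau})$, respectively. Then
\begin{equation}\label{eq:w}
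\pa_\tau w^p=-Aw+\kappa w^p\quad\mbox{on }\pa\om\times[0,\infty),\qquad \kappa=\mathrm{sgn}(\lambda_1)\frac p{|p-1|}.
\end{equation}
The separable solutions of \eqref{eq:main} correspond to the \emph{steady states}, that is, the positive solutions of $A\varphi=\kappa\varphi^p$. For a steady state $\varphi$, let
\[
\Lp=A-p\kappa\varphi^{p-1},\qquad \gamma_p=\mu/p,
\]
where $\mu$ is the least positive eigenvalue of the problem $\Lp e=\mu\varphi^{p-1}e$. Following Adams--Simon \cite{AS}, $\varphi$ is called \emph{integrable} if for each nonzero $\phi\in\ker\Lp$ there are steady states $\varphi_s$, $|s|<1$, with $\varphi_s\to\varphi$ in $C^2(\pa\om)$ and $(\varphi_s-\varphi)/s\to\phi$ in $L^2(\pa\om)$ as $s\to0$.

\begin{thm}\label{thm:main}
As $\tau\to\infty$, $w(\cdot,\tau)$ converges in $C^2(\overline\om)$ to a steady state $\varphi$. There are positive uniform constants $C,\gamma,\delta$, and a positive constant $C_*$ depending on the solution, such that:
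\begin{itemize}
\item[(i)] if $\lambda_1(p-1)<0$, then $\|w(\cdot,\tau)-\varphi\|_{C^2(\overline\om)}\le Ce^{-\tau}$ for all $\tau>1$;
\item[(ii)] if $\lambda_1=0$, then $\|w(\cdot,\tau)-\varphi\|_{C^2(\overline\om)}\le Ce^{-\gamma\tau}$ for all $\tau>1$;
\item[(iii)] if $\lambda_1(p-1)>0$, then either
\begin{equation}\label{eq:slow}
C_*^{-1}\tau^{-1}\le\|w(\cdot,\tau)-\varphi\|_{C^2(\overline\om)}\le C_*\tau^{-\delta}\quad\mbox{for all }\tau>1,
\end{equation}
or
\begin{equation}\label{eq:fast}
\|w(\cdot,\tau)-\varphi\|_{C^2(\overline\om)}\le C_*e^{-\gamma_p\tau}\quad\mbox{for all }\tau>1;
\end{equation}
\item[(iv)] if $\lambda_1(p-1)>0$ and $\varphi$ is integrable, then \eqref{eq:fast} holds.
\end{itemize}
\end{thm}

\begin{rem}\label{rem:constants}
This differs from \cite[Theorem 1.2]{JXY} in one respect: there the constants in (iii) and (iv) are also said to be uniform. That assertion is false. A solution can stay near an unstable steady state for an arbitrarily long time before it converges to another one; see Proposition \ref{prop:example}. The exponent in \eqref{eq:fast} is the sharp one specified in \cite[Remark 1.3]{JXY}. It is determined by the limit $\varphi$, and we do not claim a uniform lower bound for it in (iii) and (iv), nor does the proof in \cite{JXY} provide one.
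\end{rem}

The model for these results is the fast diffusion equation in a bounded domain. For that equation, Berryman--Holland \cite{BH} obtained integral bounds and subsequential convergence, DiBenedetto--Kwong--Vespri \cite{DKV} pointwise bounds, and Feireisl--Simondon \cite{FS} full convergence. Bonforte--Figalli \cite{BF} found the sharp rate in generic domains, and Choi--McCann--Seis \cite{CMS} proved the dichotomy between exponential and algebraic decay. See K\"onig--Yu \cite{KY} for the fractional Dirichlet problem, and Yang \cite{Y} for Schauder estimates for linear boundary diffusion equations.

The proof in \cite{JXY} separates cases according to the signs of $\lambda_1$ and $p-1$. It uses a variational construction of steady states, the evolution of a curvature-like quantity, a weak Harnack inequality, a local maximum principle, and two parabolic Moser iterations. The convergence part relies on linear parabolic estimates from \cite{Br} and on a refinement of the Merle--Zaag lemma \cite{MZ}. None of these is needed here.

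Our main observation is that $\max u(\cdot,t)\le C\min u(\cdot,t)$ can be proved first, in all cases at once and with no information on $T^*$. The monotone quotient of \cite{BH} bounds $v=u/\|u\|_{L^{p+1}(\pa\om)}$ in $H^1(\om)$. At a large maximum $M$ of $v$, Hopf's lemma in a ball of suitable radius then gives $\pa_\nu v\ge cM^{n/(n-2)}$ when $n\ge3$. This dominates $M^p$ precisely when $p$ is subcritical, so the maximum cannot grow. The inequality is a version for harmonic functions of the nonlinear maximum principle of Constantin--Vicol \cite{CV}. The minimum is treated by Hopf's lemma, as in \cite[Proposition 5.2]{JXY}. Theorem \ref{thm:bounds} then reduces to one ordinary differential equation.

Hopf's lemma also gives the regularity, through a barrier adapted from Silvestre \cite{Sil}. As in Jin--Xiong \cite{JX}, we estimate time derivatives first. For convergence we use Simon's method \cite{Sim}, as \cite{JXY} does, and we include the reduction to finite dimensions from \cite{Sim,AS}; see also Chill \cite{Ch} and Haraux--Jendoubi \cite{HJ}. The dichotomy comes from comparing two norms. This is an invariant cone argument in the spirit of \cite{MZ,CMS}; a related alternative for semilinear equations is due to Ghisi--Gobbino--Haraux \cite{GGH}. Apart from textbook analysis, the two theorems rest only on short time existence and the finite dimensional {\L}ojasiewicz inequality.

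Section \ref{sec:elliptic} contains the elliptic estimates and Section \ref{sec:regularity} the regularity. Theorem \ref{thm:bounds} is proved in Section \ref{sec:bounds} and Theorem \ref{thm:main} in Section \ref{sec:convergence}. The last subsection gives the example for Remark \ref{rem:constants} and is not part of the proofs.

\section{Some pointwise elliptic estimates}\label{sec:elliptic}

Integrals with no indicated domain are over $\pa\om$, and $\|\cdot\|_k$ is the norm of $H^k=H^k(\pa\om)$. We use the following standard facts; see \cite{T}. The operator $\B$ is a self-adjoint elliptic pseudodifferential operator of order one, and
\begin{equation}\label{eq:elliptic}
\|f\|_{k+1}\le C(\|\B f\|_k+\|f\|_0).
\end{equation}
For smooth $b$ and smooth $\rho>0$, the problem $(\B+b)e=\mu\rho e$ has a complete system of smooth eigenfunctions, with eigenvalues tending to $+\infty$. The lowest eigenvalue is simple, and it is the only one with a positive eigenfunction. The space $H^k\cap L^\infty$ is an algebra, stable under composition with smooth functions, and the norms $\|\cdot\|_k$ satisfy the usual interpolation inequalities.

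Fix $r_0\in(0,1]$ such that, for all $x\in\pa\om$, the ball $B_{r_0}(x-r_0\nu(x))$ lies inside $\om$, the ball $B_{r_0}(x+r_0\nu(x))$ lies outside $\om$, and $|\nu(x)-\nu(x')|\le\frac14$ for $|x-x'|\le r_0$.

\begin{lem}[Hopf's lemma]\label{lem:hopf}
There is $c_n\in(0,1)$ with the following property. If $g\in C^1(\overline{B_r(y)})$ is harmonic and nonnegative, and $g(x)=0$ at a point $x=y+r\nu$ with $|\nu|=1$, then
\[
-\pa_\nu g(x)\ge c_n\,g(y')/r\quad\mbox{whenever }|y'-y|\le r/2.
\]
\end{lem}

\begin{proof}
By Poisson's formula, $g(x-s\nu)\ge2^{1-n}s\,g(y)/r$ for $0<s<r$, and $g(y')\le2^ng(y)$. Let $s\to0$.
\end{proof}

\begin{lem}\label{lem:extrema}
Let $v\in C^\infty(\overline\om)$ be positive and harmonic, with minimum $m$ and maximum $M$.
\begin{itemize}
\item[(a)] At a minimum point on $\pa\om$, we have $-\pa_\nu v\ge c\int v-Cm$, where $c,C>0$ depend only on $\om$.
\item[(b)] There is $q>\max(p,1)$, depending only on $n$ and $p$, such that if $\|v\|_{H^1(\om)}\le K$ and $M\ge C$, then $\pa_\nu v\ge cM^q$ at a maximum point on $\pa\om$. Here $c,C>0$ depend only on $p,\om$ and $K$.
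\end{itemize}
\end{lem}

\begin{proof}
Let $x$ be the point in question.

(a) Apply Lemma \ref{lem:hopf} to $v-m$ in $B_{r_0}(y)$, where $y=x-r_0\nu(x)$. The Poisson kernel of $\om$ is continuous and positive on $\om\times\pa\om$, and $\mathrm{dist}(y,\pa\om)=r_0$, so $v(y)\ge c\int v$.

(b) Let $\beta=\frac{n-2}2$ if $n\ge3$, and $\beta=\frac1{p+1}$ if $n=2$. Then $H^1(\om)\subset L^{n/\beta}(\om)$, and $q=1+1/\beta>p$ by \eqref{eq:p}. For $r\le r_0$ and $y=x-r\nu(x)$, the mean value property and H\"older's inequality give $v(y)\le C_1Kr^{-\beta}$. Take $r=(2C_1K/M)^{1/\beta}$, which is at most $r_0$ when $M$ is large. Then $v(y)\le M/2$, and Lemma \ref{lem:hopf} applied to $M-v$ gives $\pa_\nu v(x)\ge c_nM/(2r)=cM^q$.
\end{proof}

\section{Existence, regularity, and continuation}\label{sec:regularity}

The equation $u_t+p^{-1}u^{1-p}Au=0$ is quasilinear and strictly parabolic. By the standard local theory, for each positive $u_0\in C^\infty(\pa\om)$ it has a unique positive smooth solution on a short time interval; see \cite{Am,Es}, and \cite{Br,Y} for equations of this form. Let $[0,T^*)$ be the maximal interval of existence.

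We next show that two-sided bounds control all derivatives. Let $\D=\rho\,\pa_t+\pa_\nu$, where $\rho=\rho(x,t)$ is any function with $K^{-1}\le\rho\le K$.

\begin{lem}\label{lem:holder}
There are $\alpha,C>0$, depending only on $\om$ and $K$, with the following property. Let $0<R\le1$, and let $v$ be smooth on $\overline\om\times[t_0-R,t_0]$ and harmonic in $x$. Then for $x_0\in\pa\om$ and $0\le s\le R$,
\[
|v(x_0,t_0)-v(x_0,t_0-s)|\le C(s/R)^\alpha\big(\sup|v|+R\sup|\D v|\big),
\]
where the suprema are over $\pa\om\times[t_0-R,t_0]$.
\end{lem}

\begin{proof}
Let $F=\sup|\D v|$. For $r\le r_0R$, let $\omega(r)$ be the oscillation of $v$ on $Q_r=(\overline\om\cap\overline{B_{3r}(x_0)})\times[t_0-r,t_0]$. By the usual iteration \cite[Lemma 8.23]{GT}, it suffices to find $\va,\sigma\in(0,1)$, depending only on $\om$ and $K$, such that
\begin{equation}\label{eq:osc}
\omega(\sigma r)\le(1-\sigma)\omega(r)+rF/\va.
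\end{equation}
This is trivial if $rF\ge\va\omega(r)$. Otherwise we normalize $v$ so that $\omega(r)=1$, $0\le v\le1$ on $Q_r$, and $rF\le\va$. Put
\[
y_0=x_0-r\nu(x_0),\qquad f(t)=v(y_0,t),\qquad t_1=t_0-\va r.
\]
Replacing $v$ by $1-v$ if necessary, we may assume that the mean of $f$ on $[t_1,t_0]$ is at least $\frac12$. With $b=c_n/K$ and $x_*=x_0+\frac r{12}\nu(x_0)$, define
\[
\psi(t)=\frac br\int_{t_1}^t\Big(f(s)-\frac14\Big)\ud s,\qquad \eta(x)=2^{n-1}\int_1^{12|x-x_*|/r}s^{1-n}\,\ud s.
\]
On $[t_1,t_0]$ we have $|\psi'|\le1/r$ and $|\psi|\le\va$, and $\psi(t_0)\ge b\va/4$. On $\overline\om$ the function $\eta$ is harmonic, $0\le\eta\le C|x-x_0|/r$ and $|\nabla\eta|\le C/r$. Moreover, $\eta\ge1$ where $|x-x_0|\ge r/4$.

We claim that $g=v+\va\eta-\psi\ge0$ on $Q_r\cap\{t\ge t_1\}$. This is clear when $t=t_1$ or $|x-x_0|\ge r/4$. As $g$ is harmonic in $x$, a negative minimum would be attained at some $(x_1,t)$ with $t>t_1$ and $x_1\in\pa\om\cap B_{r/4}(x_0)$. There $\pa_tg\le0$. The ball $B_r(x_1-r\nu(x_1))$ lies in $\om\cap B_{3r}(x_0)$, and its center is within $r/2$ of $y_0$. So Lemma \ref{lem:hopf}, applied to $g(\cdot,t)-g(x_1,t)$, gives
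\[
r\D g(x_1,t)\le-c_ng(y_0,t)\le-c_nf(t)+\va.
\]
On the other hand, by the definition of $g$,
\[
r\D g(x_1,t)\ge-C\va-\rho b\Big(f(t)-\frac14\Big)\ge-C\va-c_nf(t)+\frac b{4K}.
\]
For small $\va$ these inequalities are incompatible, which proves the claim. Hence, on $Q_{\sigma r}$ with $\sigma\le\va$ small, $v\ge\psi-\va\eta\ge b\va/4-C\sigma\ge\sigma$. This proves \eqref{eq:osc}.
\end{proof}

\begin{prop}\label{prop:smooth}
Let $\kappa\in\R$, and let $w$ be a smooth solution of $\pa_tw^p=-Aw+\kappa w^p$ on $\pa\om\times[0,T)$ with $K^{-1}\le w\le K$. Then for all $t_*>0$ and all integers $j,k\ge0$,
\[
\|\pa_t^kw(\cdot,t)\|_j\le C\quad\mbox{for }t_*\le t<T,
\]
where $C$ depends only on $j,k,t_*,K,\kappa,p,a$ and $\om$.
\end{prop}

\begin{proof}
Let $\rho=pw^{p-1}$ and $z_k=\pa_t^kw$. Each $z_k$ is harmonic in $x$, and
\begin{equation}\label{eq:zk}
\pa_t^{k+1}w^p+\B z_k=\kappa\,\pa_t^kw^p-az_k.
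\end{equation}
Thus $\D z_k$ is a polynomial in $z_1,\dots,z_k$, at most quadratic in $z_k$, whose coefficients are smooth functions of $(x,w)$.

We first bound $z_k$ in $L^\infty$, for every $t_*>0$, by induction on $k$. On a time interval where $z_0,\dots,z_{k-1}$ are bounded, the functions $v=z_{k-1}$ and $z=z_k=v_t$ satisfy
\[
|v|+|\D v|\le C,\qquad |\D z|\le C(1+z^2).
\]
After a translation, let this interval be $[0,l]$ with $l\le1$. It is enough to bound $S=\max_{\pa\om\times[0,l]}t|z|$. Suppose that $S\ge2$ is attained at $(x_0,t_0)$, and put $R=1/|z(x_0,t_0)|=t_0/S$. On $[t_0-R,t_0]$ we have $|z|\le2/R$ and $R|\D z|\le C/R$. By Lemma \ref{lem:holder} for $z$, there is a fixed $\sigma\in(0,1)$ such that $|z(x_0,\cdot)|\ge1/(2R)$ on $[t_0-\sigma R,t_0]$. Integrating in time, and applying Lemma \ref{lem:holder} to $v$ on $[0,t_0]$, we get
\[
\sigma/2\le|v(x_0,t_0)-v(x_0,t_0-\sigma R)|\le C(R/t_0)^\alpha=CS^{-\alpha}.
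\]
Hence $S\le C$.

Finally, if all the $z_k$ are bounded in $H^j\cap L^\infty$, then by \eqref{eq:zk} and \eqref{eq:elliptic} they are all bounded in $H^{j+1}$. Induction on $j$ completes the proof.
\end{proof}

\begin{cor}\label{cor:continue}
If $T^*<\infty$, then $u$ does not stay between two positive constants on $[0,T^*)$.
\end{cor}

\begin{proof}
Otherwise Proposition \ref{prop:smooth}, with $\kappa=0$, extends $u$ smoothly to $t=T^*$, and the solution can be restarted there.
\end{proof}

\section{Uniform bounds, and extinction or blow up}\label{sec:bounds}

In this section $c$ and $C$ are uniform. Recall that for smooth $f$ the function $t\mapsto\max_{\pa\om}f(\cdot,t)$ is locally Lipschitz, and that its derivative, where it exists, equals $\pa_tf$ at any maximum point. The same holds for the minimum.

\begin{prop}\label{prop:harnack}
For all $t\in[0,T^*)$, we have $\max u(\cdot,t)\le C\min u(\cdot,t)$.
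\end{prop}

\begin{proof}
Since $\pa_\nu u\ge0$ at a maximum and $\pa_\nu u\le0$ at a minimum,
\[
(\max u^p)'\le C\max u,\qquad(\min u^p)'\ge-C\min u.
\]
Together with Corollary \ref{cor:continue}, this gives a uniform $t_1>0$ such that $T^*>t_1$ and $u\asymp1$ on $[0,t_1]$. By Proposition \ref{prop:smooth}, $\|u(\cdot,t_1)\|_1\le C$. It remains to consider $t\ge t_1$. Let
\[
N(t)=\|u\|_{L^{p+1}(\pa\om)},\qquad v=\frac uN,\qquad I(t)=\int vAv=\int_\om|\nabla v|^2+\int av^2.
\]
Multiplying the equation by $u$ and integrating gives $pN^{p-2}N'=-I$. Therefore
\begin{equation}\label{eq:v}
N^{p-1}\pa_tv^p=-\pa_\nu v-av+Iv^p.
\end{equation}
Since $\int v^pv_t=0$, it follows that
\begin{equation}\label{eq:I}
I'=2\int v_tAv=-2pN^{p-1}\int v^{p-1}v_t^2\le0.
\end{equation}
So $I\le I(t_1)\le C$. By the compactness of the trace and $\int v\le C$, we have $\int v^2\le\va\int_\om|\nabla v|^2+C_\va$ for every $\va>0$. Hence $\|v\|_{H^1(\om)}\le C$ and $|I|\le C$.

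At a point where $v(\cdot,t)$ attains its maximum $M$, \eqref{eq:v} and Lemma \ref{lem:extrema}(b) give
\[
N^{p-1}\pa_tv^p\le-cM^q+CM+CM^p<0\quad\mbox{if $M$ is large}.
\]
Thus $v\le C$. As $\int v^{p+1}=1$, this implies $\int v\ge c$. At a point where $v(\cdot,t)$ attains its minimum $m$, \eqref{eq:v} and Lemma \ref{lem:extrema}(a) now give
\[
N^{p-1}\pa_tv^p\ge c-Cm-Cm^p>0\quad\mbox{if $m$ is small}.
\]
Thus $v\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
Fix $\phi_1>0$ with $A\phi_1=\lambda_1\phi_1$, and let $Z(t)=\big(\int u^p\phi_1\big)^{(p-1)/p}$. Testing the equation with $\phi_1$ gives
\[
Z'=-\frac{\lambda_1(p-1)}p\cdot\frac{\int u\phi_1}{\big(\int u^p\phi_1\big)^{1/p}}.
\]
By Proposition \ref{prop:harnack}, the last quotient is $\asymp1$, and $u^{p-1}\asymp Z$ on $\overline\om\times[0,T^*)$. Also $Z(0)\asymp1$.

If $\lambda_1(p-1)<0$, then $Z\asymp1+t$, and if $\lambda_1=0$, then $Z$ is constant. In both cases $T^*=\infty$ by Corollary \ref{cor:continue}. If $\lambda_1(p-1)>0$, then $-Z'\asymp1$, so $T^*<\infty$. By the same corollary, $Z(t)\to0$ as $t\to T^*$, and hence $Z\asymp T^*-t$.
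\end{proof}

\section{Convergence}\label{sec:convergence}

By Theorem \ref{thm:bounds} and Proposition \ref{prop:smooth}, there are uniform constants $C_0,C_1,\dots$ such that, for $\tau\ge1$, the function $w(\cdot,\tau)$ belongs to
\[
\mathcal K=\{v:\ C_0^{-1}\le v\le C_0,\ \ \|v\|_k\le C_k\mbox{ for all }k\ge1\}.
\]
This set is compact in $C^\infty(\pa\om)$. The time derivatives of $w$ are also bounded for $\tau\ge1$. Fix $\ell=n+3$, so that $H^\ell$ is an algebra and $\|f\|_{C^2(\overline\om)}\le C\|f\|_\ell$.

\subsection{Convergence to a steady state}

The functional
\[
G(v)=\int\Big(\frac12vAv-\frac\kappa{p+1}v^{p+1}\Big)
\]
has $L^2$ gradient $\M(v)=Av-\kappa v^p$. Since $pw^{p-1}w_\tau=-\M(w)$ and $w\asymp1$,
\begin{equation}\label{eq:dissipation}
-\frac{\ud}{\ud\tau}G(w)=\int pw^{p-1}w_\tau^2\ge c\|w_\tau\|_0\|\M(w)\|_0,\qquad \|w_\tau\|_0\ge c\|\M(w)\|_0,
\end{equation}
with $c$ uniform. We use {\L}ojasiewicz's theorem \cite{L}: if $f$ is real analytic near $0\in\R^d$ and $\nabla f(0)=0$, then $|f(\xi)-f(0)|^{1-\theta}\le C|\nabla f(\xi)|$ near $0$, for some $\theta\in(0,\frac12]$ and $C>0$.

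\begin{lem}\label{lem:LS}
For each steady state $\varphi$ there are $\theta\in(0,\frac12]$ and $C>0$ such that
\begin{equation}\label{eq:LS}
|G(v)-G(\varphi)|^{1-\theta}\le C\|\M(v)\|_0
\end{equation}
for all $v$ in a neighborhood of $\varphi$ in $H^{\ell+1}$. If $\varphi$ is integrable, one can take $\theta=\frac12$.
\end{lem}

\begin{proof}
Let $\Pi$ be the $L^2$ projection onto $\ker\Lp$. The map $\mathcal N(v)=\M(v)+\Pi(v-\varphi)$ is analytic from a neighborhood of $\varphi$ in $H^{\ell+1}$ to $H^\ell$. Its derivative at $\varphi$ is $\Lp+\Pi$, an isomorphism $H^{k+1}\to H^k$ for every $k$. Let $\Psi$ be the analytic local inverse of $\mathcal N$, and let $f(\xi)=G(\Psi(\xi))$ for small $\xi\in\ker\Lp$. Then $f$ is analytic and $|\nabla f(\xi)|\le C\|\M(\Psi(\xi))\|_0$.

For $v$ near $\varphi$, put $\xi=\Pi(v-\varphi)$ and $\bar v=\Psi(\xi)$. Then
\[
\M(v)=\mathcal N(v)-\mathcal N(\bar v)=(\Lp+\Pi)(v-\bar v)+b\,(v-\bar v),
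\]
where the function $b$ is small in $L^\infty$. Hence $\|v-\bar v\|_1\le C\|\M(v)\|_0$. Consequently $\|\M\|_0\le C\|\M(v)\|_0$ on the segment from $v$ to $\bar v$, and so
\[
|G(v)-f(\xi)|\le C\|\M(v)\|_0^2,\qquad|\nabla f(\xi)|\le C\|\M(v)\|_0.
\]
{\L}ojasiewicz's theorem for $f$ now gives \eqref{eq:LS}. If $f$ is constant, we get $\theta=\frac12$.

Suppose that $\varphi$ is integrable and $f$ is not constant. Let $P$ be the first nonzero homogeneous term in the Taylor series of $\nabla f$, of degree $d\ge1$, and choose $\phi\in\ker\Lp$ with $P(\phi)\ne0$. The corresponding steady states $\varphi_s$ converge to $\varphi$ in $H^{\ell+1}$, by \eqref{eq:elliptic}. Hence $\varphi_s=\Psi(\xi_s)$ with $\xi_s=\Pi(\varphi_s-\varphi)=s\phi+o(s)$. Then $0=\nabla f(\xi_s)=s^dP(\phi)+o(s^d)$, a contradiction.
\end{proof}

\begin{prop}\label{prop:convergence}
The function $w(\cdot,\tau)$ converges in $H^\ell$ to a steady state $\varphi\in\mathcal K$, and $\|w-\varphi\|_\ell\le C_*\tau^{-\delta}$ for $\tau\ge1$, with $\delta>0$ uniform. The convergence is exponential if $\varphi$ is integrable. It is exponential with uniform constants if $\lambda_1=0$.
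\end{prop}

\begin{proof}
By \eqref{eq:dissipation}, $G(w)$ decreases to a finite limit $G_\infty$, and $\|\M(w)\|_0^2$ is integrable in $\tau$. The latter function is Lipschitz on $[1,\infty)$, so it tends to zero. Thus every limit point of $w(\cdot,\tau)$ is a steady state in $\mathcal K$ at which $G=G_\infty$.

Cover the compact set of all steady states in $\mathcal K$ by finitely many open neighborhoods from Lemma \ref{lem:LS}. We may use the same $\theta\in(0,\frac12)$ in all of them, and this $\theta$ is uniform. If one of these neighborhoods contains a limit point, then $G=G_\infty$ at its center, by \eqref{eq:LS}. The neighborhoods that contain limit points cover $w(\cdot,\tau)$ for all large $\tau$. So $E=G(w)-G_\infty\ge0$ satisfies
\begin{equation}\label{eq:E}
E^{1-\theta}\le C\|\M(w)\|_0\quad\mbox{for }\tau\ge\tau_0.
\end{equation}
If $E$ vanishes at some time, then $w$ is stationary from then on. While $E>0$, \eqref{eq:dissipation} and \eqref{eq:E} give
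\[
E'\le-cE^{2-2\theta},\qquad\|w_\tau\|_0\le-C(E^\theta)'.
\]
The first inequality implies $E\le C_*/\tau$. The second shows that $w$ has a limit $\varphi$ in $L^2$, with $\|w-\varphi\|_0\le CE^\theta$. Interpolating with the bound in $H^{2\ell}$, we obtain $\|w-\varphi\|_\ell\le CE^{\theta/2}$. So we may take $\delta=\theta/2$.

If $\varphi$ is integrable, then Lemma \ref{lem:LS} at $\varphi$ gives \eqref{eq:E} with $\theta=\frac12$. The same computation then gives $E'\le-cE$, and hence exponential convergence. If $\lambda_1=0$, then $\kappa=0$, $G_\infty=0$ and $2\lambda_2G(w)\le\|Aw\|_0^2$, where $\lambda_2>0$ is the second eigenvalue of $A$. In this case \eqref{eq:E} holds with $\theta=\frac12$, $\tau_0=1$ and a uniform $C$.
\end{proof}

\subsection{Sharp rates}

Let $h=w-\varphi$. Dividing \eqref{eq:w} by $pw^{p-1}$ and using Taylor's formula, we get
\[
h_\tau+p^{-1}\varphi^{1-p}\Lp h=\mathcal R,\qquad\mathcal R=b_1h\,\Lp h+b_2h^2,
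\]
where $b_1$ and $b_2$ are bounded in $H^\ell$ for $\tau\ge1$. Since $\|h\|_{\ell+1}^2\le C\|h\|_\ell\|h\|_{\ell+2}\le C\|h\|_\ell$, we have
\begin{equation}\label{eq:R}
\|\mathcal R\|_0\le C\|h\|_\ell^2,\qquad\|\mathcal R\|_\ell\le C\|h\|_\ell\|h\|_{\ell+1}\le C\|h\|_\ell^{3/2}.
\end{equation}
Write $h=\sum h_je_j$, where $\Lp e_j=\mu_j\varphi^{p-1}e_j$ and the $e_j$ are orthonormal in $L^2(\pa\om,\varphi^{p-1}\ud S)$. Define $X,Y\ge0$ by
\[
X^2=\sum_{\mu_j\le0}(1+\mu_j^2)^\ell h_j^2,\qquad Y^2=\sum_{\mu_j>0}(1+\mu_j^2)^\ell h_j^2.
\]
By \eqref{eq:elliptic}, $X+Y$ is comparable to $\|h\|_\ell$. The first sum is finite, so $X\le C\|h\|_0$, and the corresponding part of $\mathcal R$ is controlled by $\|\mathcal R\|_0$. Differentiating $X^2$ and $Y^2$ and using \eqref{eq:R}, we obtain
\begin{equation}\label{eq:XY}
X'\ge-C(X+Y)^2,\qquad Y'\le-\gamma_pY+C(X+Y)^{3/2}.
\end{equation}
These hold almost everywhere, and the first (respectively, second) holds at every time when $X>0$ (respectively, $Y>0$).

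\begin{prop}\label{prop:dichotomy}
Either $\|h\|_0\ge C_*^{-1}\tau^{-1}$ for all $\tau\ge1$, or $\|h\|_\ell\le C_*e^{-\gamma_p\tau}$ for all $\tau\ge1$.
\end{prop}

\begin{proof}
If $h(\cdot,\tau)\equiv0$ at some time, then $h\equiv0$ afterwards by uniqueness, and the second alternative holds. So assume that $X+Y>0$ at all times. It then suffices to prove either estimate for large $\tau$.

We know that $X+Y\to0$. At any large time when $X=Y$, \eqref{eq:XY} gives
\[
(X-Y)'\ge\gamma_pY-CY^{3/2}>0.
\]
Hence $X-Y$ eventually has a fixed sign. If $X>Y$ eventually, then $(1/X)'\le C$, which gives the first alternative. If $X<Y$ eventually, then
\begin{equation}\label{eq:Y}
Y'\le-\gamma_pY+CY^{3/2}.
\end{equation}
As $Y\to0$, this first yields $Y\le Ce^{-3\gamma_p\tau/4}$. Substituting back gives $(e^{\gamma_p\tau}Y)'\le Ce^{-\gamma_p\tau/8}$, and so $Y\le Ce^{-\gamma_p\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
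The convergence and part (ii) are contained in Proposition \ref{prop:convergence}. Part (iii) follows from Propositions \ref{prop:convergence} and \ref{prop:dichotomy}. So does part (iv), because exponential convergence excludes the first alternative in Proposition \ref{prop:dichotomy}.

In part (i), $\kappa=-p/(p-1)$. Let $\Lambda(\tau)=\max w/\varphi$. At a point where this maximum is attained, $Aw\ge\Lambda A\varphi=\kappa\Lambda\varphi^p$. Hence $(\Lambda^p)'\le\kappa(\Lambda^p-\Lambda)$, that is,
\[
\Big(\frac{\Lambda^{p-1}-1}{p-1}\Big)'\le-\frac{\Lambda^{p-1}-1}{p-1}.
\]
The minimum of $w/\varphi$ satisfies the reverse inequality. Since $w\asymp\varphi\asymp1$, we get $|h|\le Ce^{-\tau}$ with $C$ uniform. The same computation shows that $w$ converges to every steady state. So $\varphi$ is the only one, and it does not depend on $u_0$. In particular, the constants in \eqref{eq:XY} are uniform.

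Since $\Lp\varphi=p\varphi^{p-1}\varphi$ and $\varphi>0$, the lowest of the eigenvalues $\mu_j$ is $p$. Thus $X=0$, $\gamma_p=1$, and \eqref{eq:Y} holds for $\tau\ge1$. Interpolation gives $Y\le C\|h\|_0^{3/4}\le Ce^{-3\tau/4}$. Substituting this into \eqref{eq:Y} gives $Y\le Ce^{-\tau}$, with $C$ uniform.
\end{proof}

\subsection{Dependence of the constants on the solution}

The following example shows that no uniform rate of convergence of any kind is possible in parts (iii) and (iv) of Theorem \ref{thm:main}.

\begin{prop}\label{prop:example}
Let $n=3$, $p=2$ and $\om=B_1$. There is a positive $a\in C^\infty(\pa\om)$ with the following properties. All steady states are integrable. There are $d>0$ and smooth initial data $u_{0,j}$, with minimum $\frac12$ and maximum $1$, whose rescaled solutions $w_j$ and limits $\varphi_j$ satisfy
\[
\liminf_{j\to\infty}\|w_j(\cdot,\tau)-\varphi_j\|_{L^\infty(\pa\om)}\ge d\quad\mbox{for every }\tau\ge1.
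\]
\end{prop}

\begin{proof}
For positive $a$ we have $\lambda_1>0$ and $\kappa=2$. If $a\equiv\frac32$, then $\varphi_0\equiv\frac34$ is a steady state, and $\mathcal L_{\varphi_0}=\B-\frac32$. The eigenvalues of $\B$ are $0,1,2,\dots$, so $\mathcal L_{\varphi_0}$ is invertible and has at least two negative eigenvalues. By the implicit function theorem, for $a$ near $\frac32$ in $H^\ell$ there is still a steady state $\varphi_0$ with these properties, and $\frac12<\varphi_0<1$.

Let $a$ vary in a separable Hilbert space of smooth functions that contains the constants and is dense in $H^\ell$. The map $(\varphi,a)\mapsto\B\varphi+a\varphi-2\varphi^2\in H^\ell$ has a surjective derivative at every positive $\varphi\in H^{\ell+1}$, since $\Lp$ is Fredholm and the variations in $a$ have dense range. By the Sard--Smale theorem \cite{Sm}, we can fix $a$ near $\frac32$ so that $\Lp$ is invertible at every steady state. All steady states are then isolated in $L^\infty$, and they are trivially integrable.

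Let $J(v)=\int vAv\big/\|v\|_{L^3(\pa\om)}^2$. On the subspace $\{\int\varphi_0^2\phi=0\}$, the second variation of $J$ at $\varphi_0$ is a positive multiple of $\int\phi\,\mathcal L_{\varphi_0}\phi$, which is negative for some $\phi$. So there are functions $v$, arbitrarily close to $\varphi_0$ in $C^\infty$, with $J(v)<J(\varphi_0)$. A bump of fixed height and radius $r$ has $H^{1/2}$ norm $O(r^{1/2})$. Modifying such functions on two small caps, we obtain smooth $u_{0,j}\to\varphi_0$ in $H^{1/2}$, with minimum $\frac12$, maximum $1$, and $J(u_{0,j})<J(\varphi_0)$. By \eqref{eq:I}, $J(\varphi_j)<J(\varphi_0)$. Hence $\|\varphi_j-\varphi_0\|_{L^\infty}\ge d$ for some $d>0$.

Now compare the solution $u_j$, whose maximal time is $T_j^*$, with the solution $U=(1-t)\varphi_0$. For $g_j=u_j^2-U^2$,
\[
\frac{\ud}{\ud t}\int g_jA^{-1}g_j=-2\int g_j(u_j-U)\le0.
\]
Thus $g_j\to0$ in $H^{-1/2}$, uniformly for $t<\min(1,T_j^*)$. Letting $t\to\min(1,T_j^*)$ and using $u_j\asymp T_j^*-t$, we find that $T_j^*\to1$. Therefore, for each fixed $\tau\ge1$, $w_j(\cdot,\tau)^2\to\varphi_0^2$ in $H^{-1/2}$. By the compactness of $\mathcal K$, $w_j(\cdot,\tau)\to\varphi_0$ uniformly, and the conclusion follows.
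\end{proof}

\end{document}
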